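\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\def\RR{\mathbb R}
\def\E{\mathbb E}
\def\PP{\mathbb P}
\def\wass{{\sf W}}
\def\KL{{\sf KL}}
\def\rmd{{\rm d}}
\def\eps{\varepsilon}
\def\sfT{{\sf T}}
\def\bfI{\mathbf I}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\law}{law}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Randomized midpoint for the kinetic Langevin diffusion:\\
matching upper and lower bounds of order $(\kappa/\varepsilon)^{2/3}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to logarithmic factors, the dimension-free complexity of the
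randomized midpoint discretization of the kinetic Langevin diffusion (RKLMC).
The target is a density on $\RR^p$ whose potential is $m$-strongly convex and
$M$-smooth, and $\kappa=M/m$. Our first result is an explicit error bound, in
$\wass_2$-distance and in Kullback--Leibler divergence, that holds at every
friction. It shows that $\widetilde O((\kappa/\eps)^{2/3})$ iterations from a
cold start give a $\wass_2$-error below $\eps\sqrt{p/m}$. The bound of Yu,
Karagulyan and Dalalyan is
$\widetilde O(\kappa\eps^{-2/3}+\kappa^{7/6}\eps^{-1/3})$, and later work
lowered the exponent of $\kappa$ to $5/6$ for a variant of the method. Our second
result is that no friction and no step-size can do better than
$(\kappa/\eps)^{2/3}$, up to logarithms, as soon as
$p\gtrsim\eps^{-2}\log(\kappa/\eps)$.
\end{abstract}

\section{Introduction}

Let $\pi\propto e^{-f}$ be a density on $\RR^p$, where $f$ is $m$-strongly
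convex with an $M$-Lipschitz gradient. We ask how many evaluations of $\nabla f$
a sampler needs to come within $\eps\sqrt{p/m}$ of $\pi$ in $\wass_2$-distance.
All the rates quoted in this section are converted to this normalization, and
their logarithmic factors are omitted.

The randomized midpoint method for the kinetic Langevin diffusion, RKLMC, is due
to Shen and Lee \cite{SL}, who obtained the rate
$\kappa\eps^{-2/3}+\kappa^{7/6}\eps^{-1/3}$; see also \cite{HBE}. Yu, Karagulyan
and Dalalyan \cite{YKD} derived this rate from an error bound that has explicit
constants, is uniform in time and allows any initialization. These analyses use
the synchronous coupling and a friction of order $\sqrt M$. The diffusion itself
mixes faster when the friction is of order $\sqrt m$, as Lu \cite{Lu} proved in
relative entropy. Together with the work of Altschuler, Chewi and Zhang
\cite{ACZ}, Lu's theorem gives the rate $\kappa^{5/6}\eps^{-2/3}$ for a variant
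of RKLMC; see the account in \cite[Section 1.1]{CCRZ}. We know of no better
dependence on $\kappa$ for a randomized midpoint scheme.

Less is known about lower bounds. Cao, Lu and Wang \cite{CLW} showed that the
method is optimal for approximating trajectories, which does not constrain its
sampling error. Chen, Chewi, Lu and Zhang \cite{CCLZ} proved a lower bound of
order $p^{1/3}$ at a fixed absolute accuracy, for bounded $\kappa$ and friction
$2\sqrt M$. These results leave open what RKLMC can achieve when it is tuned as
well as possible. We answer this question as follows.

\begin{itemize}
\item Theorem~\ref{thm:up} is a computable error bound for the unmodified RKLMC
at every friction. In the setting of \cite[Theorem 2]{YKD}, it replaces the
discretization error $\{0.2\sqrt\kappa\,(\gamma h)^3+10(\gamma h)^{3/2}\}\sqrt{p/m}$
by $2.4(\gamma h)^{3/2}\sqrt{p/m}$.
\item With friction $\sqrt m$, the same theorem gives the rate
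$(\kappa/\eps)^{2/3}$, both in $\wass_2$-distance and in Kullback--Leibler
divergence (Corollary~\ref{cor:up}).
\item Theorem~\ref{thm:low} shows that both exponents are optimal for RKLMC. It
places no restriction on the friction or on the step-size.
\end{itemize}

\noindent\textbf{Notation.}
We write $|\cdot|$ for the Euclidean norm, $\|\xi\|=(\E|\xi|^2)^{1/2}$ for the
$\mathbb L_2$-norm of a random vector, and $S(\cdot)$ for differential entropy.
The standard Gaussian law on $\RR^p$ is $\mathcal N_p$, and $\preccurlyeq$ is
the order on symmetric matrices. The letters $c,C$ denote positive universal
constants that may change from line to line.

\section{Understanding the role of the friction}

We work under the same condition as \cite{YKD}.

\begin{assumption}\label{asm}
The potential $f:\RR^p\to\RR$ is twice differentiable and
$m\bfI\preccurlyeq\nabla^2f\preccurlyeq M\bfI$ everywhere, with $m>0$. Its
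minimizer is denoted by $x_*$.
\end{assumption}

The kinetic Langevin diffusion with friction $\gamma>0$ is
\[
\rmd X_t=V_t\,\rmd t,\qquad
\rmd V_t=-\nabla f(X_t)\,\rmd t-\gamma V_t\,\rmd t+\sqrt{2\gamma}\,\rmd B_t .
\]
It preserves $\pi\otimes\mathcal N_p$. We call \emph{free flight} the same
process without the force,
\begin{equation}\label{eq:free}
\rmd Y_t=P_t\,\rmd t,\qquad \rmd P_t=-\gamma P_t\,\rmd t+\sqrt{2\gamma}\,\rmd B_t .
\end{equation}
Set $\psi(t)=(1-e^{-\gamma t})/\gamma$ and $\varphi(t)=\int_0^t\psi(s)\,\rmd s$.
For a step-size $h>0$, step $k=0,1,\dots$ of RKLMC is the following.
\begin{enumerate}
\item Draw a uniform variable $U_k$ on $[0,1]$ and a Brownian motion,
independently of each other and of the past. Put $u=hU_k$, and let $(Y_t,P_t)$
be the free flight started at $(X_k,V_k)$.
\item Set
\begin{equation}\label{eq:alg}
\begin{aligned}
\hat X_k&=Y_u-\varphi(u)\nabla f(X_k),\\
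X_{k+1}&=Y_h-h\psi(h-u)\nabla f(\hat X_k),\\
V_{k+1}&=P_h-he^{-\gamma(h-u)}\nabla f(\hat X_k).
\end{aligned}
\end{equation}
\end{enumerate}
A step uses two gradients, at the \emph{query points} $X_k$ and $\hat X_k$. We
write $\nu_n$ for the law of $X_n$. This is the algorithm of \cite{SL,YKD}. The
latter paper uses another unit of time: its friction is our $\gamma^2$ and its
step-size is our $h/\gamma$, so the product $\gamma h$ is the same in both papers.

A step can be read as a free flight of duration $u$, a \emph{kick}
$-h\nabla f(\hat X_k)$ added to the velocity, and a free flight of duration
$h-u$. This suggests the following heuristic. Condition on the variables $U_k$.
Misplacing a kick by a time of order $h$ distorts the law by a relative amount
$Mh^2$ in each coordinate, which creates relative entropy of order $M^2h^4p$.
Friction removes a fraction $\gamma h$ of the relative entropy at each step. The
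two effects balance at the level $M^2h^3p/\gamma$, so accuracy $\eps$ calls for
$h\asymp(\gamma\eps^2/M^2)^{1/3}$. The diffusion needs a time
$\max(1/\gamma,\gamma/m)$ to mix. The number of steps is therefore smallest at
$\gamma\asymp\sqrt m$, where it is $(\kappa/\eps)^{2/3}$. The next two sections
turn this prediction into theorems.

\section{Error bound for RKLMC at an arbitrary friction}

\begin{theorem}\label{thm:up}
Let $f$ satisfy Assumption~\ref{asm}, and let $\gamma,h>0$ be such that
\[
\gamma h\leqslant0.1\qquad\text{and}\qquad
\delta:=M(M+\gamma^2)h^3/\gamma\leqslant0.01 .
\]
Let $V_0\sim\mathcal N_p$ be independent of $X_0\sim\nu_0$. Then, for all
$n\geqslant1$,
\begin{align}
\wass_2(\nu_n,\pi)&\leqslant3.4\sqrt{\varrho^nD_0/m}+4.8\sqrt{\delta p/m},
\label{eq:W}\\
\KL(\nu_n\|\pi)&\leqslant(1+\gamma^2/m)\big(1.3\varrho^nD_0+2.5\,\delta p\big),
\label{eq:KL}
\end{align}
where $\varrho=\exp\big\{-\frac{m\gamma h}{2(m+\gamma^2)}\big\}$ and
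\[
D_0=\min\Big\{\KL(\nu_0\|\pi),\
1.6\,\E[f(X_0)-f(x_*)]+\frac p2\log\frac{54}{m\gamma^2h^4}\Big\}.
\]
\end{theorem}

The proof is in Appendix~\ref{app:A}. We first read off the number of iterations.

\begin{corollary}\label{cor:up}
Let $\eps\in(0,0.1]$, $X_0=x_*$ and $\gamma=\sqrt m$. If
\[
\gamma h=\tfrac13(\eps/\kappa)^{2/3}\qquad\text{and}\qquad
n\geqslant12\,(\kappa/\eps)^{2/3}\log\big(41\eps^{-2}\log(9\kappa/\eps)\big),
\]
then $\KL(\nu_n\|\pi)\leqslant\eps^2p/2$ and
$\wass_2(\nu_n,\pi)\leqslant\eps\sqrt{p/m}$.
\end{corollary}

Indeed, $\delta=\kappa(\kappa+1)(\gamma h)^3\leqslant2\eps^2/27$,
$\varrho=e^{-\gamma h/4}$ and $D_0\leqslant2p\log(9\kappa/\eps)$. The right-hand
side of \eqref{eq:KL} is thus at most
$2(2.6/41+5/27)\eps^2p\leqslant\eps^2p/2$. The second claim follows from
Talagrand's inequality $\wass_2^2(\cdot,\pi)\leqslant(2/m)\KL(\cdot\|\pi)$
\cite{OV}.

The main theorem of \cite{YKD} assumes $\gamma^2\geqslant5M$ and
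$\gamma h\leqslant0.1\kappa^{-1/6}$. In that range
$\delta\leqslant0.24(\gamma h)^3$, so Theorem~\ref{thm:up} applies and its
discretization term is at most $2.4(\gamma h)^{3/2}\sqrt{p/m}$. The term in
$\sqrt\kappa$ has disappeared, and so has the dependence of the admissible
step-size on $\kappa$. The larger gain comes from the freedom to lower the
friction; Table~\ref{tab} shows its size. There is a modest price in the
transient term. Its decay rate is up to $2.4$ times smaller than that of the
slowest term in \cite{YKD}, and a deterministic start costs a logarithm in $D_0$.

\begin{table}[ht]
\centering
\caption{Iterations of RKLMC sufficient for $\eps=0.1$, starting from $x_*$.}
\label{tab}
\smallskip
\begin{tabular}{lcccc}
\toprule
$\kappa$&$10$&$10^3$&$10^7$&$10^{11}$\\
\midrule
\cite[Table 1]{YKD}&$1.0\times10^4$&$1.1\times10^6$&$1.3\times10^{10}$&$4.2\times10^{14}$\\
Corollary~\ref{cor:up}&$2.7\times10^3$&$6.0\times10^4$&$3.0\times10^{7}$&$1.5\times10^{10}$\\
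\bottomrule
\end{tabular}
\end{table}

The proof does not compare the chain with the diffusion. It follows a Lyapunov
functional of the conditional law given $(U_k)$ through the flights and the kick.
The functional adds to the relative entropy the Wasserstein corrector of Lu
\cite{Lu} and a multiple of $\wass_2^2$. The estimate along a free flight is
Lu's argument with the force removed. Treating force and noise separately is in
the spirit of Durmus, Majewski and Miasojedow \cite{DMM}, and Bou-Rabee
\cite{BR2} has proved entropy decay at low friction for the OBABO scheme with a
Lipschitz Hessian. Two further estimates are needed here. First, the kick depends
on the past position $X_k$, yet it destroys only $O(M^2h^4p)$ of entropy. Second,
the energy error averaged over $U_k$ is of order $h^4$, although $f$ has only two
derivatives.

\section{Matching lower bound for every tuning}

Call a triple $(\gamma,h,n)$ \emph{$\eps$-accurate} if RKLMC, started from
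$X_0=0$ and $V_0\sim\mathcal N_p$, satisfies
$\wass_2(\nu_n,\pi)\leqslant\eps\sqrt{p/m}$ for every $f$ that obeys
Assumption~\ref{asm} and has $x_*=0$. The triple may depend on $m,M,\eps$ and $p$.

\begin{theorem}\label{thm:low}
There are universal constants $c,C>0$ with the following property. Let
$\kappa\geqslant C$, $\eps\in(0,1/2]$ and
$p\geqslant C\eps^{-2}\log(\kappa/\eps)$. For all $\gamma>0$ and $h>0$, if
$(\gamma,h,n)$ is $\eps$-accurate, then
\[
n\geqslant\frac{c\,(\kappa/\eps)^{2/3}}{\log^{7/2}(\kappa/\eps)} .
\]
\end{theorem}

\begin{corollary}\label{cor:low}
Under the conditions of Theorem~\ref{thm:low}, the least $n$ in an
$\eps$-accurate triple is $(\kappa/\eps)^{2/3}$, up to powers of
$\log(\kappa/\eps)$. For $\kappa\geqslant C$ and $p\geqslant4C\log(\kappa p)$,
the least $n$ that guarantees $\sqrt m\,\wass_2(\nu_n,\pi)\leqslant1$ is
$\kappa^{2/3}p^{1/3}$, up to powers of $\log(\kappa p)$.
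\end{corollary}

For the second statement, use Corollary~\ref{cor:up} with
$\eps=\min(0.1,p^{-1/2})$ and Theorem~\ref{thm:low} with
$\eps^2=C\log(\kappa p)/p$.

Theorem~\ref{thm:low} is proved in Appendix~\ref{app:B}. The starting point is an
observation of \cite{CCLZ}: since all coordinates share $U_k$, the radius of the
iterate fluctuates on a Gaussian target. These fluctuations occur in the stiff
directions, where they contribute little to $\wass_2$, and at low friction they
are too small to prove the theorem directly. We amplify them in two stages. On a
Gaussian target with about $\log n$ well-chosen stiff frequencies, we show that
with probability at least $1/2$ \emph{no} query point enters the thin shell that
carries the target. We then modify the potential inside this shell only, so as to
displace the target along a direction of curvature of order $m$. The algorithm
does not see the modification. A coupling to a weakly confined coordinate is also
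used in \cite{CCLZ}, for a lower bound on Heun's method.

\section{Discussion of the assumptions and open questions}

\paragraph{Strong convexity.}
Apart from the convexity of $f$, the proof of Theorem~\ref{thm:up} uses $m$ only
in Talagrand's inequality and in the second expression for $D_0$. With
$D_0=\KL(\nu_0\|\pi)$, the theorem therefore holds for every convex $M$-smooth
$f$ such that $\pi$ satisfies a log-Sobolev inequality with constant $1/m$.

\paragraph{Other algorithms.}
Theorem~\ref{thm:low} concerns RKLMC and is not an oracle lower bound; see
\cite{BR1} for obstructions to acceleration for Strang splittings. The path-space
rejection sampler of \cite{CCRZ} uses $\widetilde O(\kappa^{2/3}p^{1/3})$
gradients at high accuracy. Up to logarithms, Corollary~\ref{cor:up} improves on
this when $p>\eps^{-2}$, and not otherwise. Several methods have a better
dependence on $\eps$ and a worse one on $\kappa$. In our normalization, the
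deterministic midpoint rule attains $\kappa^{5/4}\eps^{-1/2}$ \cite{CCLZ}, and
smoothed Picard HMC has the leading term $\kappa^{7/6}\eps^{-1/3}$ \cite{Picard}.
Our rate is smaller than both when $\eps>\kappa^{-3/2}$. For $\kappa\leqslant2$
and constant accuracy in total variation, $p^{o(1)}$ queries suffice \cite{OAI}.

\paragraph{What remains open.}
Our two bounds differ by logarithmic factors. They do not match when
$p\ll\eps^{-2}$, where the dependence on $\eps$ may be better, as it is for the
Poisson midpoint method \cite{SN}. Finally, Theorem~\ref{thm:low} treats a
constant friction and a constant step-size, and does not cover schedules.

\appendix

\section{The proof of the upper bound}\label{app:A}

Multiplying space and time by $\sqrt M$, we may take $M=1$. We add a constant to
$f$ so that $\int f\,\rmd\pi=0$, and we write
\[
\eta=\gamma h,\qquad a=2\gamma/3 .
\]
Then $(1+\gamma^2)h^4=\eta\delta\leqslant10^{-3}$, so $h\leqslant0.2$. Also
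$1+ah\leqslant16/15$. We may assume that $\nu_0$ has bounded support. For the
general case, condition $\nu_0$ on a large ball: as the radius grows, $D_0$
converges, $\nu_n$ converges in total variation, and both $\wass_2$ and $\KL$ are
lower semicontinuous.

\subsection{Preliminary results}

Call a pair $(Y,P)$ \emph{regular} if all its moments and its entropy are finite.
For such a pair, let $\sfT$ be the Brenier map from $\law(Y)$ to $\pi$, and define
\begin{gather*}
H^x=\KL(\law(Y)\|\pi),\quad H^v=\E\,\KL(\law(P|Y)\|\mathcal N_p),\quad
H=H^x+H^v,\quad W=\wass_2(\law(Y),\pi),\\
\mathcal C=\E\ip{Y-\sfT(Y)}P,\qquad \mathcal G=\mathcal C+\tfrac\gamma2W^2,\qquad
\mathcal L=H+a\mathcal G,\qquad \mathcal E=H-\E f(Y).
\end{gather*}
Here $\mathcal C$ is the corrector of \cite{Lu}. By the definitions,
\begin{equation}\label{eq:E}
\mathcal E=H^v-S(Y)+S(\pi)=\tfrac12\|P\|^2-S(Y,P)+\text{const}.
\end{equation}
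The next four lemmas are proved in Section~\ref{sec:Atech}.

\begin{lemma}[Free flight]\label{lem:free}
A free flight started from a regular pair stays regular, and for all $t\geqslant0$,
\[
\mathcal E_t\leqslant\mathcal E_0,\qquad
(1+at)\mathcal E_t+a\mathcal G_t\leqslant\mathcal E_0+a\mathcal G_0 .
\]
\end{lemma}

In the following two lemmas, $(Y_t,P_t)$ is the free flight started from a
regular pair $(X,V)$, and
\[
\hat Y_t=Y_t-\varphi(t)\nabla f(X),\qquad g_t=\nabla f(\hat Y_t),\qquad
X^+_t=Y_h-h\psi(h-t)g_t .
\]
In particular $g_0=\nabla f(X)$, and $X_u^+$ is the new position when the kick
occurs at time $u$.

\begin{lemma}[Entropy lost in a kick]\label{lem:kick}
For $u\in(0,h]$, $\;S(Y_u,P_u-hg_u)\geqslant S(Y_u,P_u)-1.2\,phu^3$.
\end{lemma}

\begin{lemma}[Averaged energy error]\label{lem:work}
Define
\[
R(u)=(1+ah)f(X_u^+)-f(X)-ah\big[f(\hat Y_u)+\varphi(u)\ip{g_u}{g_0}\big]
+(1+au)\big[\tfrac{h^2}2|g_u|^2-h\ip{g_u}{P_u}\big].
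\]
Then $\frac1h\int_0^h\E R(u)\,\rmd u\leqslant0.7\,\eta\delta\,(4H+1.4p)$, where
$H$ is evaluated at $(X,V)$.
\end{lemma}

\begin{lemma}[First step]\label{lem:first}
Given $U_0$, the pair $(X_1,V_1)$ is regular and satisfies
\[
H\leqslant1.6\,\E[f(X_0)-f(x_*)]+\frac p2\log\frac{54}{m\gamma^2h^4}.
\]
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:up}}

Consider one step from a regular pair, with a fixed kick time $u$. We use the
subscripts $0,-,+,1$ for the beginning of the step, the instants just before and
just after the kick, and the end of the step. Lemma~\ref{lem:free} gives
\[
(1+au)\mathcal E_-+a\mathcal G_-\leqslant\mathcal E_0+a\mathcal G_0,\qquad
(1+a(h-u))\mathcal E_1+a\mathcal G_1\leqslant\mathcal E_++a\mathcal G_+,\qquad
au\,\mathcal E_1\leqslant au\,\mathcal E_+ .
\]
Adding these inequalities, we get
\[
(1+ah)\mathcal E_1+a\mathcal G_1\leqslant\mathcal E_0+a\mathcal G_0
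+(1+au)(\mathcal E_+-\mathcal E_-)+a(\mathcal G_+-\mathcal G_-).
\]
By \eqref{eq:E} and Lemma~\ref{lem:kick},
\[
\mathcal E_+-\mathcal E_-\leqslant
\E\big[\tfrac{h^2}2|g_u|^2-h\ip{g_u}{P_u}\big]+1.2\,phu^3 .
\]
The kick changes neither $W$ nor $\sfT$. We have $Y_u=\hat Y_u+\varphi(u)g_0$ and
$\E f(\sfT(Y_u))=0$. The convexity of $f$ at the point $\hat Y_u$ thus yields
\[
\mathcal G_+-\mathcal G_-=-h\,\E\ip{g_u}{Y_u-\sfT(Y_u)}
\leqslant-h\,\E\big[f(\hat Y_u)+\varphi(u)\ip{g_u}{g_0}\big].
\]
The last three displays give
\[
\mathcal L_1+ahH_1\leqslant\mathcal L_0+\E R(u)+1.28\,phu^3 .
\]
Let $\bar H_k$ and $\bar{\mathcal L}_k$ be the expectations of $H$ and
$\mathcal L$ evaluated at the conditional law of $(X_k,V_k)$ given
$U_0,\dots,U_{k-1}$. We average over $u$, and use Lemma~\ref{lem:work} and
$h^4\leqslant\eta\delta$, to obtain
\[
\bar{\mathcal L}_{k+1}+\tfrac23\eta\bar H_{k+1}\leqslant
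\bar{\mathcal L}_k+\eta\delta\,(2.8\bar H_k+1.3p).
\]
Since $\delta\leqslant0.01$, the sequence
$\Lambda_k=\bar{\mathcal L}_k+0.03\eta\bar H_k$ satisfies
\begin{equation}\label{eq:rec}
\Lambda_{k+1}+0.63\,\eta\bar H_{k+1}\leqslant\Lambda_k+1.3\,\eta\delta p .
\end{equation}

We now compare $\mathcal L$ with $H$. Talagrand's inequalities for $\pi$ and for
$\mathcal N_p$ give $W^2\leqslant2H^x/m$ and $\|\E[P|Y]\|^2\leqslant2H^v$. Hence
$|\mathcal C|\leqslant W\sqrt{2H^v}$ and
$a|\mathcal C|\leqslant H^v+\frac29\gamma^2W^2$. With $r=\gamma/\sqrt m$, this
yields
\begin{equation}\label{eq:equiv}
\tfrac19m(1+r^2)W^2\leqslant H^x+\tfrac19\gamma^2W^2\leqslant\mathcal L
\leqslant\big(1+\tfrac23r+\tfrac23r^2\big)H .
\end{equation}
One has $1.003+\frac23r+\frac23r^2\leqslant1.21(1+r^2)$ for all $r$, so
$\Lambda_k\leqslant1.21(1+r^2)\bar H_k$. Then \eqref{eq:rec} implies
\[
\Big(1+\frac{0.52\,\eta}{1+r^2}\Big)\Lambda_{k+1}\leqslant\Lambda_k+1.3\,\eta\delta p .
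\]
As $1+0.52x\geqslant e^{x/2}$ on $[0,0.1]$, we get
\[
\Lambda_n\leqslant(1+r^2)\big(1.21\varrho^{n-j}\bar H_j+2.5\,\delta p\big)
\]
whenever the $j$th iterate is regular. If $\KL(\nu_0\|\pi)$ is finite, we can take
$j=0$, for which $\bar H_0=\KL(\nu_0\|\pi)$. By Lemma~\ref{lem:first} we can always
take $j=1$. Since $1/\varrho\leqslant1.052$, we conclude that
$\Lambda_n\leqslant(1+r^2)(1.28\varrho^nD_0+2.5\,\delta p)$. Finally, $\nu_n$ is
the mixture of the conditional laws of $X_n$, and both $\wass_2^2(\cdot,\pi)$ and
$\KL(\cdot\|\pi)$ are convex. The lower bounds in \eqref{eq:equiv} now give
\eqref{eq:W} and \eqref{eq:KL}.\qed

\subsection{Proofs of the technical lemmas}\label{sec:Atech}

We use twice the following property of a free flight of duration $t$ with a given
starting point. Each coordinate of $Y_t$ has variance $2\gamma\int_0^t\psi^2$.
Given $Y_t$, each coordinate of $P_t$ is Gaussian with variance
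$s_t^2=2\gamma\min_b\int_0^t(e^{-\gamma s}-b\psi(s))^2\rmd s$. Substitute
$x=\psi(s)$, for which $\rmd x\leqslant\rmd s$ and $e^{-\gamma s}=1-\gamma x$.
Since $\min_b\int_0^y(1-bx)^2\rmd x=y/4$, we get
\begin{equation}\label{eq:var}
2\gamma\int_0^t\psi^2\geqslant\tfrac23\gamma\psi(t)^3,\qquad
s_t^2\geqslant\tfrac12\gamma\psi(t).
\end{equation}

\subsubsection{Proof of Lemma~\ref{lem:free} (free flight)}

We prove that
\begin{equation}\label{eq:two}
\mathcal E_t-\mathcal E_0\leqslant-2\gamma\int_0^tH_s^v\,\rmd s,\qquad
\mathcal G_t-\mathcal G_0\leqslant\int_0^t\big(2H_s^v+S(Y_s)-S(\pi)\big)\rmd s .
\end{equation}
This suffices. The first inequality, applied from any starting time, shows that
$\mathcal E$ is nonincreasing. By \eqref{eq:E}, the last integrand equals
$3H_s^v-\mathcal E_s$. Since $3a=2\gamma$, the increment of
$\mathcal E+a\mathcal G$ is at most
$-a\int_0^t\mathcal E_s\,\rmd s\leqslant-at\,\mathcal E_t$.

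\emph{The first inequality.} The pair $(Y_t,P_t)$ is the image of
$(Y_0,P_0)+\xi_t$ under a linear map of determinant $e^{-\gamma pt}$, where
$\xi_t$ is an independent Gaussian vector, nondegenerate for $t>0$. Hence
$S(Y_t,P_t)\geqslant S(Y_0,P_0)-\gamma pt$. This gives regularity and
$\limsup_{t\downarrow0}\mathcal E_t\leqslant\mathcal E_0$. Let $\mu_t$ be the
density of $(Y_t,P_t)$. For $t>0$, de Bruijn's identity reads
$\frac{\rmd}{\rmd t}S(Y_t,P_t)=\gamma\|\nabla_v\log\mu_t\|^2-\gamma p$. Also
$\frac{\rmd}{\rmd t}\frac12\|P_t\|^2=\gamma p-\gamma\|P_t\|^2$. Therefore
\[
\mathcal E_t'=-\gamma\|\nabla_v\log\mu_t+P_t\|^2\leqslant-2\gamma H_t^v,
\]
by the Gaussian log-Sobolev inequality applied conditionally on $Y_t$.

\emph{The second inequality.} We adapt the acceleration inequality and the
stress estimate of \cite{Lu}. It is enough to treat the free flight
$(Y_s+\epsilon G,P_s)$, where $G\sim\mathcal N_p$ is independent and
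$\epsilon>0$. Indeed, this smoothing does not increase $H^v$. As
$\epsilon\downarrow0$, the entropy $S(Y_s+\epsilon G)$ decreases to $S(Y_s)$,
while $W$ and $\mathcal C$ converge by the stability of the unique optimal plan.
From now on $Y_s$ denotes the smoothed position.

Let $q_s$ be its density, and let $b_s(y)$ and $\Theta_s(y)$ be the mean and the
covariance of $P_s$ given $Y_s=y$. These functions are smooth in $y$ and $C^1$ in
$s$, and $q_s>0$. The moment equations of \eqref{eq:free} are
\[
\partial_sq+\dive(qb)=0,\qquad
\partial_sb+(b\cdot\nabla)b=-\gamma b+A,\qquad A:=-\dive(q\Theta)/q .
\]
Differentiating the Gaussian kernel gives
$A(Y_s)=\epsilon^{-1}\E\big[(P_s-b)\ip{P_s-b}G\,\big|\,Y_s\big]$. So $b$ and $A$
are bounded in $\mathbb L_2(q_s)$, uniformly on $[0,t]$. By
\cite[Prop.~8.1.8]{AGS}, the solution of $\dot\chi_s=b_s(\chi_s)$ with
$\chi_0\sim q_0$ exists almost surely on $[0,t]$, and $\chi_s\sim q_s$. Its
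acceleration $-\gamma b+A$ is bounded in $\mathbb L_2$.

The function $F(s)=\frac12W_s^2=\min_{Z\sim\pi}\frac12\|\chi_s-Z\|^2$ is a minimum
of functions with uniformly bounded second derivatives, so it is semiconcave. The
minimum is attained at $Z=\sfT_s(\chi_s)$. Thus $\mathcal C_s$ is a supergradient
of $F$ at every $s\in[0,t]$, and for almost every $s$,
\[
F'=\mathcal C,\qquad
F''+\gamma F'\leqslant\int\big(|b|^2+\ip{y-\sfT}A\big)q\,\rmd y .
\]
The distributional derivative of $\sfT$ is a positive semidefinite matrix-valued
measure. Let $\nabla\sfT$ be its absolutely continuous part. We integrate by parts
and drop the singular part, which has the favorable sign; the cut-off error
vanishes because $|y-\sfT|\,|\Theta|\,q$ is integrable. This gives
\[
\int\ip{y-\sfT}Aq\leqslant\int\big(\tr\Theta-\tr(\Theta\nabla\sfT)\big)q
\leqslant\int\big(\tr\Theta-p-\log\det\Theta-\log\det\nabla\sfT\big)q .
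\]
The second step applies $x\geqslant1+\log x$ to the eigenvalues of
$\Theta^{1/2}\nabla\sfT\,\Theta^{1/2}$. The Monge--Amp\`ere equation
$q=\pi(\sfT)\det\nabla\sfT$ holds almost everywhere \cite{Mc}, so
$-\int q\log\det\nabla\sfT=S(Y_s)-S(\pi)$. Since Gaussian laws maximize entropy
at a given covariance,
$\int(|b|^2+\tr\Theta-p-\log\det\Theta)q\leqslant2H^v$. Hence
$F''+\gamma F'\leqslant2H^v+S(Y_s)-S(\pi)$ almost everywhere. Semiconcavity gives
$\mathcal C_t-\mathcal C_0\leqslant\int_0^tF''$, and \eqref{eq:two} follows.\qed

\subsubsection{Proof of Lemma~\ref{lem:kick} (entropy lost in a kick)}

Let $\bar\psi(t)=(e^{\gamma t}-1)/\gamma$, which is at most $1.052t$ on $[0,h]$.
By It\^o's formula,
\[
X=Y_u-\bar\psi(u)P_u+\zeta,\qquad
\zeta=\sqrt{2\gamma}\int_0^u\bar\psi(t)\,\rmd B_t,\qquad
\|\zeta\|^2\leqslant0.74\,\gamma pu^3 .
\]
Put $P^+=P_u-hg_u$. Omitting $\zeta$ turns the kick into the deterministic map
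\[
\Psi_y(v)=v-h\nabla f\big(y-\varphi(u)\nabla f(y-\bar\psi(u)v)\big).
\]
The vector $\tilde P=\Psi_{Y_u}(P_u)$ satisfies
$|P^+-\tilde P|\leqslant\frac12hu^2|\zeta|$. The map $v\mapsto\Psi_y(v)-v$ is
Lipschitz with constant $0.53hu^3\leqslant10^{-3}$. So $\Psi_y$ is bi-Lipschitz,
its Jacobian is at least $(1-0.53hu^3)^p$, and
\[
S(\tilde P|Y_u)\geqslant S(P_u|Y_u)-0.54\,phu^3 .
\]
Displacement convexity of the entropy \cite{Mc,AGS} gives
$S(\mu')\leqslant S(\mu)+J(\mu)^{1/2}\wass_2(\mu,\mu')$ for laws with finite second
moments, where $J(\mu)=\int|\nabla\log\mu|^2\rmd\mu$. Now $g_u$ is a function of
$(X,Y_u)$. Given $(X,V,Y_u)$, the vector $P^+$ is therefore Gaussian with
covariance $s_u^2\bfI$, and $s_u^2\geqslant0.475\gamma u$ by \eqref{eq:var}. The
law of $P^+$ given $Y_u$ is a mixture of such Gaussian laws, so it has
$J\leqslant p/s_u^2$. Consequently
\[
S(\tilde P|Y_u)-S(P^+|Y_u)\leqslant\frac{\sqrt p}{s_u}\cdot\frac{hu^2}2\|\zeta\|
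\leqslant0.63\,phu^3 .
\]
The last two displays prove the lemma.\qed

\subsubsection{Proof of Lemma~\ref{lem:work} (averaged energy error)}

We start with moment bounds, using the sub-Gaussianity of the score (see
\cite{AC}). Integrating the inequality
$e^{\ip z{\nabla f(x)}-f(x)}\leqslant e^{|z|^2/2-f(x-z)}$ in $x$ gives
$\int e^{\ip z{\nabla f}}\rmd\pi\leqslant e^{|z|^2/2}$. Averaging over a Gaussian
$z$ with covariance $\bfI/2$ gives $\int e^{|\nabla f|^2/4}\rmd\pi\leqslant2^{p/2}$.
Likewise $\int e^{|v|^2/4}\rmd\mathcal N_p=2^{p/2}$. By the Donsker--Varadhan
inequality, $\|g_0\|$ and $\|V\|$ are at most $K:=(4H+1.4p)^{1/2}$. Since
$\|P_t\|^2$ is a convex combination of $\|V\|^2$ and $p$, the vector $d_t=g_t-g_0$
satisfies
\[
\|d_t\|\leqslant\|\hat Y_t-X\|\leqslant(t+t^2/2)K\leqslant1.1\,tK .
\]

The path $\hat Y$ is continuously differentiable, and
\[
\frac{\rmd}{\rmd t}\big[(1+at)f(\hat Y_t)\big]
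=af(\hat Y_t)+(1+at)\ip{g_t}{P_t-\psi(t)g_0}.
\]
This identity eliminates the velocity from the average of $R$. With
$w(t)=(1+at)\varphi(t)$, we get
\[
\frac1h\int_0^hR=\frac{1+ah}h\int_0^h\big[f(X_t^+)-f(\hat Y_h)\big]\rmd t
+\int_0^h\Big[(1+at)\frac h2|g_t|^2-w'(t)\ip{g_t}{g_0}\Big]\rmd t .
\]
Let
$\Delta_t=X_t^+-\hat Y_h=(\varphi(h)-h\psi(h-t))g_0-h\psi(h-t)d_t$. The
coefficient of $g_0$ has integral zero on $[0,h]$. Smoothness gives
$f(X_t^+)-f(\hat Y_h)\leqslant\ip{g_h}{\Delta_t}+\frac12|\Delta_t|^2$.
Substituting $g_t=g_0+d_t$, we arrive at
\begin{equation}\label{eq:four}
\begin{aligned}
\frac1h\int_0^hR\leqslant{}&\alpha_0|g_0|^2+\int_0^h\alpha_1(t)\ip{g_0}{d_t}\,\rmd t\\
&+\int_0^h\Big[(1+at)\frac h2|d_t|^2-(1+ah)\psi(h-t)\ip{d_h}{d_t}\Big]\rmd t
+\frac{1+ah}{2h}\int_0^h|\Delta_t|^2\rmd t,
\end{aligned}
\end{equation}
where
\[
\alpha_0=\tfrac12h^2+\tfrac14ah^3-(1+ah)\varphi(h),\qquad
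\alpha_1(t)=(1+at)h-w'(t)-(1+ah)\psi(h-t).
\]
From $\varphi(h)\geqslant h^2/2-\gamma h^3/6$ and $a=2\gamma/3$ we get
$\alpha_0\leqslant\gamma^2h^4/9$. From $\psi(t)=t-\gamma\varphi(t)$ we get
\[
\alpha_1(t)=-a(h-t)^2+\gamma\big(\tfrac13+at\big)\varphi(t)+\gamma(1+ah)\varphi(h-t),
\]
so that $|\alpha_1(t)|\leqslant\frac23\gamma h^2$. Finally, $\psi$ is
$1$-Lipschitz, so $\psi(h-hU)$ has standard deviation at most $h/\sqrt{12}$ for a
uniform $U$. This gives
\[
\Big(\frac1h\int_0^h\|\Delta_t\|^2\rmd t\Big)^{1/2}
\leqslant\Big(\frac1{\sqrt{12}}+\frac{1.1h}4\Big)h^2K\leqslant0.344\,h^2K .
\]
The expectations of the four terms in \eqref{eq:four} are thus at most $h^4K^2$
times $\gamma^2/9$, $0.37\gamma$, $0.44$ and $0.07$, respectively. These numbers
add up to at most $0.7(1+\gamma^2)$, and $(1+\gamma^2)h^4=\eta\delta$.\qed

\subsubsection{Proof of Lemma~\ref{lem:first} (first step)}

The function $\phi=\sqrt{2(f-f(x_*))}$ dominates $|\nabla f|$, and is therefore
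$1$-Lipschitz. Put $A=\|\phi(X_0)\|$. Since $\|P_t\|=\sqrt p$, we have
$\|\nabla f(\hat X_0)\|\leqslant1.02A+0.2\sqrt p$, and then
\[
\|\phi(X_1)\|\leqslant1.05A+0.21\sqrt p,\qquad \|V_1\|\leqslant0.21A+1.05\sqrt p .
\]
Hence $\E[f(X_1)-f(x_*)+\frac12|V_1|^2]\leqslant0.8(A^2+p)$.

To bound the entropy from below, condition on $X_0$. The kick is then a shear of
phase space and preserves entropy. One of the two flights lasts at least $h/2$. By
\eqref{eq:var}, the Gaussian noise that it adds has, in each coordinate, a
$2\times2$ covariance of determinant at least
$\gamma^2\psi(h/2)^4/3\geqslant\gamma^2h^4/54$. A later flight lowers the entropy
by at most $\eta p$. Thus
\[
S(X_1,V_1)\geqslant p\log(2\pi e)+\tfrac p2\log(\gamma^2h^4/54)-0.1p .
\]
Strong convexity gives $\int e^{f(x_*)-f}\leqslant(2\pi/m)^{p/2}$. It remains to
insert these three bounds into
\[
H=\E\big[f(X_1)-f(x_*)+\tfrac12|V_1|^2\big]+\log\int e^{f(x_*)-f}
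+\tfrac p2\log(2\pi)-S(X_1,V_1).
\]
The terms linear in $p$ add up to $(0.8-1+0.1)p\leqslant0$.\qed

\section{The proof of the lower bound}\label{app:B}

We again take $M=1$, so that $m=1/\kappa$, and we write
\[
\eta=\gamma h,\qquad\tau=h/\gamma,\qquad\gamma_*=\max(\gamma,\kappa^{-1/2}).
\]
Throughout this appendix, $(\gamma,h,n)$ is $\eps$-accurate, $\eps\leqslant1/2$,
$\kappa$ exceeds a large constant, and $L$ is a number such that
$\max(n,\kappa)\leqslant e^L$ and $p\geqslant CL\eps^{-2}$.

Accuracy is inherited by the smaller class in which $M$ is replaced by
$\vartheta\in[m,1]$. After normalizing the smoothness to $1$ again, this amounts to
\begin{equation}\label{eq:scale}
(\kappa,h,\gamma,\gamma_*,\tau,\eta)\longmapsto
(\vartheta\kappa,\ \vartheta^{1/2}h,\ \vartheta^{-1/2}\gamma,\
\vartheta^{-1/2}\gamma_*,\ \vartheta\tau,\ \eta),
\end{equation}
with $n,\eps,p,L$ unchanged.

\subsection{Preliminary results}

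Let $f(x)=\lambda|x|^2/2$ with $\lambda\in[m,1]$. Given the sequence $(U_k)$, a
query point has independent centered Gaussian coordinates with a common variance.
We denote this variance by $\sigma^2/\lambda$ and call $\sigma$ the \emph{spread}
of the point. Let $\sigma_n$ be the spread of $X_n$. Then $\sqrt\lambda|X_n|$ has
the law of $\sigma_n|G|$ for an independent $G\sim\mathcal N_p$. Since
$\||G|-\sqrt p\|\leqslant\sqrt2$, the triangle inequality gives
$\sqrt p\,\|\sigma_n-1\|\leqslant\sqrt\lambda\,\wass_2(\nu_n,\pi)+2\sqrt2$.
Accuracy therefore implies
\begin{equation}\label{eq:G}
\E(\sigma_n-1)^2\leqslant16\kappa\eps^2,\qquad\E\sigma_n^2\leqslant9\kappa .
\end{equation}

\begin{lemma}[Travel time]\label{lem:time}
If $t=kh$ and $\lambda t\psi(t)\leqslant1/50$, then $X_0,\hat X_0,\dots,\hat X_{k-1},X_k$
have spread at most $1/4$. Consequently $nh\geqslant\gamma_*\kappa/50$, and in
particular $n\tau\geqslant\kappa/50$.
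\end{lemma}

In the next three statements, $\sigma_n$ refers to $\lambda=1$.

\begin{lemma}[Long steps]\label{lem:long}
If $\eta\leqslant1$, then $h\leqslant C$. If $\eta\geqslant1$ and
$\tau\geqslant C$, then $\E(\sigma_n-1)^2\geqslant c\tau^3$.
\end{lemma}

\begin{lemma}[Short steps]\label{lem:short}
There is a universal $\eta_0\in(0,1)$ such that $\max(h,\eta)\leqslant\eta_0$
implies
\[
\E(\sigma_n-1)^2\geqslant ch^3/\max(1,\gamma)\qquad\text{and}\qquad
n\geqslant c\,\kappa^{2/3}L^{-1/3}.
\]
\end{lemma}

\begin{lemma}[Strong damping]\label{lem:damp}
There is a universal $\tau_0>0$ such that $\eta\geqslant\eta_0$ and
$\tau\leqslant\tau_0$ imply $\E(\sigma_n-1)^2\geqslant c\tau^3$.
\end{lemma}

The main case is that of low friction. It is the only one that uses a non-Gaussian
target.

\begin{proposition}[Low friction]\label{prop:hide}
There is a universal $c_0\in(0,1)$ such that $h\leqslant c_0L^{-3/2}$ and
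$\gamma_*\leqslant c_0L^{-2}$ imply
$\eps^2\geqslant c\min\{h^3/(L^3\gamma_*),\,L^{-5}\}$.
\end{proposition}

\subsection{Proof of Theorem~\ref{thm:low}}

Let $L=\log(\kappa/\eps)$. We may assume $n\leqslant e^L$. Whenever
$\E(\sigma_n-1)^2\geqslant c\tau^3$, inequality \eqref{eq:G} gives
$\tau^3\leqslant C\kappa\eps^2$. Lemma~\ref{lem:time} then gives
$n\geqslant\kappa/(50\tau)\geqslant c(\kappa/\eps)^{2/3}$, which is enough.

Note that $h^2=\eta\tau$. By Lemma~\ref{lem:long} we may therefore assume
$\min(h^2,\tau)\leqslant C$. Applying \eqref{eq:scale} with a small constant
$\vartheta$, which changes $\kappa$ by a constant factor, we may even assume
$\min(h^2,\tau)\leqslant\min(\eta_0^2,\eta_0\tau_0)$. If $\eta\geqslant\eta_0$,
then $\tau\leqslant\tau_0$ and Lemma~\ref{lem:damp} concludes. Otherwise
$\max(h,\eta)\leqslant\eta_0$, and three cases remain. Let $c_1$ be a small
constant.

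\emph{Case 1: $\gamma_*\geqslant c_0^2L^{-7/2}$.} Lemma~\ref{lem:short} and
\eqref{eq:G} give $h^3\leqslant C\max(1,\gamma)\kappa\eps^2$. By
Lemma~\ref{lem:time}, $n\geqslant c\min(1,\gamma_*)(\kappa/\eps)^{2/3}$.

\emph{Case 2: $\eps\geqslant c_1L^{-5/2}$.} Lemma~\ref{lem:short} gives
$n\geqslant c\kappa^{2/3}L^{-1/3}\geqslant c(\kappa/\eps)^{2/3}L^{-2}$.

\emph{Case 3: neither holds.} Apply \eqref{eq:scale} with $\vartheta=c_0^2L^{-3}$,
and mark the new parameters with primes. Then $h'\leqslant c_0L^{-3/2}$,
$\gamma_*'\leqslant c_0L^{-2}$, and $\kappa'\geqslant(\gamma_*')^{-2}$ is still
large. If $c_1$ is small enough, the minimum in Proposition~\ref{prop:hide} cannot
be $L^{-5}$. Thus $h'\leqslant CL(\gamma_*'\eps^2)^{1/3}$, and
\[
n\geqslant\frac{\gamma_*'\kappa'}{50h'}
\geqslant\frac{c\,(\gamma_*')^{2/3}\kappa'}{L\eps^{2/3}}
\geqslant\frac{c\,(\kappa'/\eps)^{2/3}}L\geqslant\frac{c\,(\kappa/\eps)^{2/3}}{L^3}.
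\]
This proves the theorem.\qed

\subsection{Anti-concentration of the spread}

Proposition~\ref{prop:hide} and Lemma~\ref{lem:short} rely on the following
estimate. It says that the last $\ell$ random times make a spread close to $1$
unlikely, whatever happened before.

\begin{lemma}\label{lem:win}
Let $\ell\geqslant2$ be an integer, $q\geqslant2$, $t_*=\ell h$ and
$\beta=h^2\sqrt\ell$. Assume that
\[
\gamma t_*+h+1/\ell+\sqrt q\,\beta\leqslant\theta\leqslant c,
\]
and put $\rho=\sqrt q\,\beta\theta$. Suppose that either
\begin{itemize}
\item[(a)] $J=1$, $\omega_1=1$ and $t_*\leqslant1/2$, or
\item[(b)] $\omega_1,\dots,\omega_J\in[1/4,1/2]$ are distinct integer multiples of
$\pi/t_*$.
\end{itemize}
Fix one of the points $X_k$, $\hat X_k$ with $k\geqslant\ell$, and let
$\sigma^{(j)}$ be its spread for $\lambda=\omega_j^2$, all computed with the same
sequence $(U_i)$. Then
\[
\PP\Big(\max_{j\leqslant J}|\sigma^{(j)}-1|\leqslant3\rho\Big)
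\leqslant3Je^{-q}+(Cq\theta)^J .
\]
\end{lemma}

\begin{proof}
Condition on all the $U_i$ except $U^{(i)}:=U_{k-1-i}$, $0\leqslant i<\ell$. In
Steps 1--3 we fix one frequency $\omega$, put $\lambda=\omega^2$ and look at one
coordinate. We write $O_q(x)$ for a quantity whose $\mathbb L_q$-norm is at most
$Cx$.

\emph{Step 1: one iteration.} Let $\Omega=\max(\omega,1/t_*)$, so that
$\Omega h\leqslant\theta$, $\gamma/\Omega\leqslant\theta$ and $1/\Omega\leqslant4$.
We use the variables $z=(x,v/\Omega)$. The noiseless continuous dynamics is
$\dot z=Gz$, and we write $G_0$ for the matrix $G$ with $\gamma=0$:
\[
G=\begin{pmatrix}0&\Omega\\-\lambda/\Omega&-\gamma\end{pmatrix},\qquad
e^{tG_0}=\begin{pmatrix}\cos\omega t&\frac\Omega\omega\sin\omega t\\
-\frac\omega\Omega\sin\omega t&\cos\omega t\end{pmatrix}.
\]
For $|t|\leqslant t_*$, the matrix $e^{tG_0}$ is bounded by a constant and
$e^{tG}=e^{tG_0}+O(\theta)$. Also $e^{-hG}=\bfI+O(\theta)$. By \eqref{eq:alg}, the
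linear part of a step with kick time $u=hU$ is
\[
A(u)=A_{\rm free}-\lambda h\,\mathbf r(u)\mathbf c(u)^\top,\quad
\mathbf r(u)=\begin{pmatrix}\psi(h-u)\\e^{-\gamma(h-u)}/\Omega\end{pmatrix},\quad
\mathbf c(u)=\begin{pmatrix}1-\lambda\varphi(u)\\\Omega\psi(u)\end{pmatrix},
\]
where $A_{\rm free}$ is the linear part of a free flight of duration $h$.
Duhamel's formula reads
$e^{hG}=A_{\rm free}-\lambda\int_0^h\mathbf r(u)\,e_1^\top e^{uG}\rmd u$. We have
$|\mathbf r|\leqslant C/\Omega$ and
$e_1^\top e^{uG}=\mathbf c(u)^\top+O(\Omega h^3)$. This gives the first relation
below, and the second follows by inspecting the four entries:
\begin{equation}\label{eq:A}
\E A=e^{hG}+O(h^4),\qquad
A-\E A=\lambda h^2\big(U-\tfrac12\big)D+O(h^2\theta),\qquad D=\diag(1,-1).
\end{equation}

\emph{Step 2: the product.} Put $A_i=A(hU^{(i)})$ and
$\Pi_i=A_0\cdots A_{i-1}e^{-ihG}$, with $\Pi_0=\bfI$. Then
$\Pi_{i+1}=\Pi_i(\bfI+N_i)$, where the matrices
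$N_i=e^{ihG}(A_i-e^{hG})e^{-(i+1)hG}$ are independent. By \eqref{eq:A} and
$DG_0=-G_0D$,
\[
\E N_i=O(h^4),\qquad
\tilde N_i:=N_i-\E N_i=\lambda h^2\big(U^{(i)}-\tfrac12\big)e^{2ihG_0}D+O(h^2\theta).
\]
Real martingale differences satisfy
$\|\sum\xi_i\|_{\mathbb L_q}^2\leqslant(q-1)\sum\|\xi_i\|_{\mathbb L_q}^2$ for
$q\geqslant2$ \cite{Rio}. We apply this entrywise to
$\Pi_i-\bfI=\sum_{l<i}(\Pi_l\tilde N_l+\Pi_l\E N_l)$. The number
$x=\max_{i\leqslant\ell}\|\Pi_i-\bfI\|_{\mathbb L_{2q}}$ then satisfies
$x\leqslant C(\sqrt q\beta+\beta^2)(1+x)$, whence $x\leqslant C\sqrt q\beta$. A
second application, to $\sum(\Pi_l-\bfI)\tilde N_l$, gives
$\Pi_\ell=\bfI+\sum_i\tilde N_i+O_q(q\beta^2)$.

Let $\mathbf c=\mathbf c(0)$ if the chosen point is $X_k$, and
$\mathbf c=\mathbf c(hU_k)$ if it is $\hat X_k$. In both cases
$\mathbf c=e_1+O(\theta)$. The $O(h^2\theta)$ remainders in the $\tilde N_i$ are
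centered and independent. Therefore
\begin{equation}\label{eq:zeta}
\Pi_\ell^\top\mathbf c=\mathbf c+\zeta+O_q(\rho),\qquad
\zeta=\lambda h^2\sum_{i=0}^{\ell-1}\big(U^{(i)}-\tfrac12\big)
\begin{pmatrix}\cos2\omega ih\\-\frac\Omega\omega\sin2\omega ih\end{pmatrix}
=O_q(\sqrt q\beta).
\end{equation}

\emph{Step 3: the spread.} The chosen point equals
$\mathbf c^\top\Pi_\ell e^{\ell hG}z_{k-\ell}+\sqrt{2\gamma}\int K\,\rmd B$. The
integral runs over steps $k-\ell,\dots,k$, and $K$ is the response of the point to
a unit impulse of velocity. In step $k$, the function $K$ is bounded and nonrandom.
At time $s\in[0,h]$ of step $k-1-i$,
\[
K=\mathbf c^\top\Pi_ie^{ihG}\big(\mathbf r(s)+O(h^2)\big)
=\mathbf c^\top e^{ihG}\mathbf r(s)+O_{2q}(\sqrt q\beta),
\]
and the leading term is bounded and nonrandom. Hence
$2\gamma\lambda\int K^2=s_0+O_q(\rho)$ for a nonrandom
$s_0\leqslant C\gamma t_*\leqslant1/2$. The formula
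$N(y)^2=\lambda\operatorname{Var}(y^\top e^{\ell hG}z_{k-\ell})$ defines a seminorm
on $\RR^2$ that does not depend on the $U^{(i)}$. We have shown that
\begin{equation}\label{eq:spread}
\sigma^2=N\big(\mathbf c+\zeta+O_q(\rho)\big)^2+s_0+O_q(\rho).
\end{equation}

\emph{Step 4: a small-ball estimate.} By Markov's inequality, outside an event of
probability $3Je^{-q}$, for each of the $J$ frequencies both remainders in
\eqref{eq:spread} are at most $C\rho$ and $|\zeta|\leqslant C\sqrt q\beta$. Suppose
in addition that $|\sigma-1|\leqslant3\rho$. The argument of $N$ in
\eqref{eq:spread} is a bounded vector, and multiplying it by a factor $1+O(\rho)$
puts it on the boundary of the convex set $\{N^2\leqslant1-s_0\}$. So $\zeta$ lies
in a disc of radius $C\sqrt q\beta$, within distance $C\rho$ of the boundary of a
fixed convex set. This is a nonrandom region of area at most
$C\rho\sqrt q\beta=Cq\theta\beta^2$.

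It remains to show that the joint density of the $J$ vectors $\zeta$ is at most
$(C/\beta^2)^J$. By \eqref{eq:zeta}, together they form the vector
$\beta\mathbf B(U^{(i)}-\frac12)_{i<\ell}$ for a $2J\times\ell$ matrix $\mathbf B$.
In case (a), $\Omega=1/t_*$ and the Cauchy--Binet formula gives
\[
\det\mathbf B\mathbf B^\top=\sum_{i<l}\frac{\sin^2(2(l-i)h)}{\ell^2t_*^2}
\geqslant\sum_{i<l}\frac{(l-i)^2}{\ell^4}\geqslant\frac1{16}.
\]
In case (b), $\Omega=\omega_j$ and $2\omega_jh=2\pi k_j/\ell$ with distinct
integers $0<k_j<\ell/2$. The rows of $\mathbf B$ are then orthogonal, with squared
norms $\omega_j^4/2$. In both cases $\det\mathbf B\mathbf B^\top\geqslant c^J$. By
Ball's theorem \cite{Ball}, a section of the unit cube by a subspace of codimension
$2J$ through its center has volume at most $2^J$. Parallel sections are no larger,
by the Brunn--Minkowski inequality. The density is therefore at most
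$2^J\beta^{-2J}(\det\mathbf B\mathbf B^\top)^{-1/2}\leqslant(C/\beta^2)^J$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:hide} (low friction)}

\emph{Parameters.} Let $J=q=\lceil2L\rceil+10$. Take $\theta=c/q$, with $c$ so
small that the bound of Lemma~\ref{lem:win} is at most
$4qe^{-q}\leqslant e^{-L}/8$. Let $\ell$ be the largest integer such that
\[
t_*=\ell h\leqslant\bar t:=\min\Big\{\frac\theta{4\gamma_*},\frac{\theta^2}{16qh^3}\Big\}.
\]
The assumptions give $\bar t\geqslant cL/c_0$. For small $c_0$ we thus have
$t_*\geqslant\bar t/2\geqslant4\pi(J+1)$ and $1/\ell\leqslant h\leqslant\theta/4$.
Moreover $\gamma t_*\leqslant\theta/4$ and $q\beta^2=qh^3t_*\leqslant\theta^2/16$.
So the condition of Lemma~\ref{lem:win} holds, and frequencies
$\omega_1,\dots,\omega_J$ as in (b) exist. We also have $\rho\leqslant1/4$,
$2mt_*^2\leqslant1/50$ and
\[
\rho^2=q\theta^2h^3t_*\geqslant c\min\{h^3/(L^2\gamma_*),L^{-4}\}.
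\]
It suffices to derive a contradiction from $\rho^2\geqslant C_1L\eps^2$, where $C_1$
is a large constant. Let $d=\lfloor(p-1)/(J+1)\rfloor\geqslant cp/L$ and
$R=\rho\sqrt d$. Then
\begin{equation}\label{eq:R}
R^2\geqslant cC_1\eps^2p\geqslant cC_1L .
\end{equation}

\emph{A Gaussian run avoids the shell.} Let $f_0(x)=\frac12|w|^2$ with
$w=\Lambda^{1/2}x$ and $\Lambda$ diagonal. We split $w$ into a scalar $s$, blocks
$w_0,\dots,w_J\in\RR^d$, and at most $J$ leftover coordinates. The matrix
$\Lambda$ equals $\omega_j^2$ on block $j\geqslant1$ and $2m$ elsewhere. Put
$r_j=|w_j|-\sqrt d$ and $r=(r_0,\dots,r_J)$. We claim that, with probability at
least $1/2$, all $2n$ query points of the run on $f_0$ satisfy $|r|>R$.

Fix a query point. If it belongs to a step $k<\ell$, then block $0$ has spread at
most $1/4$ by Lemma~\ref{lem:time}. If $k\geqslant\ell$, Lemma~\ref{lem:win}
applies. In both cases, except with probability $e^{-L}/8$, there is a block $j$,
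determined by $(U_i)$, whose spread satisfies $|\sigma-1|\geqslant3\rho$. Given
$(U_i)$, we have $w_j=\sigma G$ with $G\sim\mathcal N_d$. Gaussian concentration
and \eqref{eq:R} give $\big||G|-\sqrt d\big|\leqslant R$, except with probability
$2e^{-cR^2}\leqslant e^{-L}/8$. Since $(1+3\rho)(1-\rho)>1+\rho$ and
$(1-3\rho)(1+\rho)<1-\rho$, it follows that $|r_j|>R$. A union bound over the
$2n\leqslant2e^L$ points proves the claim.

\emph{Two potentials that differ only in the shell.} Fix a smooth function $\chi$
equal to $1$ on $[0,1/4]$ and to $0$ on $[1,\infty)$. For a small constant
$b\leqslant1/4$, set
\[
\phi(w)=bRs\,\chi\Big(\frac{s^2+|r|^2}{R^2}\Big),\qquad f_\pm=f_0\mp\phi .
\]
As a function of $(s,r)$, $\phi$ has gradient at most $CbR$ and Hessian at most $Cb$
in norm. The map $w\mapsto(s,r)$ is $1$-Lipschitz. On the support of $\phi$ we have
$|w_j|\geqslant\sqrt d-R\geqslant R$, so the Hessian of $r_j$, which acts on block
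$j$ only, has norm at most $1/R$. Hence $\phi$ is smooth, vanishes near the origin,
and its Hessian in $w$ has operator norm at most $Cb\leqslant1/2$. It follows that
\[
m\bfI\preccurlyeq\tfrac12\Lambda\preccurlyeq\nabla^2f_\pm
\preccurlyeq\tfrac32\Lambda\preccurlyeq\bfI,\qquad\nabla f_\pm(0)=0 .
\]
Run RKLMC on $f_0$, $f_+$ and $f_-$ with the same randomness. The three gradients
agree on $\{|r|>R\}$, so the three runs coincide with probability at least $1/2$.

\emph{The two targets are far apart.} We work in the variable $w$, in which
$\pi_\pm\propto e^{-f_\pm}$ is $\frac12$-strongly log-concave. Let $\mu_\pm$ be the
standard Gaussian law shifted by $\pm bR$ in the coordinate $s$. The scores of
$\mu_\pm$ and $\pi_\pm$ agree on $\{s^2+|r|^2\leqslant R^2/4\}$ and differ by at
most $CR$ elsewhere. Outside that set, $(s\mp bR)^2+|r|^2\geqslant R^2/16$, and the
left-hand side has $\mu_\pm$-expectation at most $2J+3$. The Talagrand and
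log-Sobolev inequalities \cite{OV}, followed by Markov's inequality, give
\[
\wass_2^2(\mu_\pm,\pi_\pm)\leqslant
4\int\Big|\nabla\log\frac{\rmd\mu_\pm}{\rmd\pi_\pm}\Big|^2\rmd\mu_\pm\leqslant CJ .
\]
Let $s^\pm$ be the coordinate $s$ of the output of the run on $f_\pm$. Since $s$ is
$\sqrt{2m}$ times a coordinate of $x$, accuracy implies
\[
\|s^\pm\mp bR\|\leqslant\eps\sqrt{2p}+C\sqrt J\leqslant C\eps\sqrt p .
\]
But $s^+=s^-$ with probability at least $1/2$. Thus
$\sqrt2\,bR\leqslant\|(s^+-bR)-(s^-+bR)\|\leqslant C\eps\sqrt p$, which contradicts
\eqref{eq:R} when $C_1$ is large.\qed

\subsection{Proofs of the technical lemmas}

The potential is quadratic in all these proofs, and we consider one coordinate.

\subsubsection{Proof of Lemma~\ref{lem:time} (travel time)}

Condition on $(U_i)$. Each of the listed points is the position, at some time
$s\leqslant t$, of the free flight started from $(0,V_0)$, minus $\lambda$ times a
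combination of earlier query points. The weights of this combination are
nonnegative and add up to at most $t\psi(t)$. The free position has variance
$2\varphi(s)\leqslant2t\psi(t)$. The largest spread $\bar\sigma$ therefore
satisfies $\bar\sigma\leqslant1/5+\bar\sigma/50$, so $\bar\sigma\leqslant1/4$.

If the hypothesis held for $\lambda=m$ and $k=n$, a comparison of second moments
would give $\wass_2(\nu_n,\pi)\geqslant\frac34\sqrt{p/m}$. Hence
$nh\,\psi(nh)>\kappa/50$. We conclude with $\psi(t)\leqslant\min(t,1/\gamma)$.\qed

\subsubsection{Proof of Lemma~\ref{lem:long} (long steps)}

Let $\eta\leqslant1$. In the variables $(x,v)$, the mean one-step matrix $\E A$ is
a quadratic polynomial in $\lambda$, and the coefficient of $\lambda^2$ has a zero
second column. So $\E[X_nV_0]=e_1^\top(\E A)^ne_2$ is a polynomial in $\lambda$ of
degree $2n-1$. Its leading coefficient has modulus
\[
\big(h\,\E[\psi(h-u)\varphi(u)]\big)^{n-1}\,h\,\E[\psi(h-u)\psi(u)]
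\geqslant(ch^4)^{n-1}ch^3 .
\]
By Chebyshev's theorem, a monic polynomial of degree $l$ reaches modulus at least
$8^{-l}$ on $[1/2,1]$. On this interval $|\E[X_nV_0]|\leqslant C\sqrt\kappa\leqslant Cnh$,
by \eqref{eq:G} and Lemma~\ref{lem:time}. Thus $(ch^4)^{n-1}h^2\leqslant Cn$, which
forces $h\leqslant C$.

Let $\eta\geqslant1$ and $\lambda=1$. The Brownian motion of the last step
contributes the independent term $\xi_h-h\psi(h-u)\xi_u$ to $X_n$, where
$\xi_t=\sqrt{2\gamma}\int_0^t\psi(t-s)\,\rmd B_s$. We have
$\|\xi_h\|^2\leqslant2\tau$. For $u\in[h/3,2h/3]$, both $h\psi(h-u)$ and
$\|\xi_u\|^2$ are at least $c\tau$. If $\tau$ is large, then
$\sigma_n\geqslant c\tau^{3/2}\geqslant2$ with probability at least $1/3$.\qed

\subsubsection{Proof of Lemma~\ref{lem:short} (short steps)}

For the first claim we use case (a) of Lemma~\ref{lem:win}, with $q=3$ and a
constant $\theta$ so small that the probability bound is at most $1/2$. Take
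$\ell=\lfloor\theta/(8\max(h,\eta))\rfloor$. For small $\eta_0$ the conditions of
that lemma hold, and $n\geqslant\ell$ by Lemma~\ref{lem:time}. Hence
$\E(\sigma_n-1)^2\geqslant9\rho^2/2\geqslant ch^4\ell\geqslant ch^3/\max(1,\gamma)$.

For the second claim, let $c_2$ be a small constant. If $\eta\geqslant c_2h^4$,
then $h\leqslant C\gamma_*^{1/3}$, and Lemma~\ref{lem:time} gives
$n\geqslant c\gamma_*^{2/3}\kappa\geqslant c\kappa^{2/3}$. Assume now that
$\eta\leqslant c_2h^4$. We show that the second moments grow exponentially. In the
variables $(x,v)$, the one-step matrix is
\[
A=\begin{pmatrix}1-h^2(1-U)(1-h^2U^2/2)&h-h^3U(1-U)\\
-h+h^3U^2/2&1-h^2U\end{pmatrix}+O(\eta).
\]
Let $\mathcal T(\Sigma)=\E[A\Sigma A^\top]$ and
$\mathbf K=\big(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\big)$. Direct
computation gives
\[
\mathcal T(\bfI)=\bfI+\tfrac1{12}h^4\diag(1,0)+O(h^5+\eta),\qquad
\mathcal T(\mathbf K)=\mathbf K+2h\diag(1,-1)+O(h^2).
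\]
For $\Sigma_*=\bfI-h^3\mathbf K/48$ and small $\eta_0,c_2$, we deduce that
\[
\mathcal T(\Sigma_*)=\Sigma_*+\tfrac1{24}h^4\bfI+O(h^5+\eta)
\succcurlyeq(1+h^4/30)\Sigma_* .
\]
The map $\mathcal T$ is monotone, and the unconditional covariance $\Sigma_k$ of
$(X_k,V_k)$ satisfies $\Sigma_{k+1}\succcurlyeq\mathcal T(\Sigma_k)$, with
$\Sigma_0=e_2e_2^\top$. If $(A',U')$ is an independent copy of $(A,U)$, then
$\det(Ae_2,A'e_2)=h^3(U^2-U'^2)+O(h^4)$. Thus
$\det\mathcal T(\Sigma_0)=\frac12\E\det(Ae_2,A'e_2)^2\geqslant ch^6$. The trace of
$\mathcal T(\Sigma_0)$ is bounded, so $\Sigma_1\succcurlyeq ch^6\Sigma_*$. With
\eqref{eq:G} we obtain
\[
ch^6(1+h^4/30)^{n-1}\leqslant\E\sigma_n^2\leqslant9\kappa .
\]
Since $h\geqslant c/n\geqslant ce^{-L}$, this gives $nh^4\leqslant CL$. Finally,
$n^3=(nh)^4/(nh^4)\geqslant c\kappa^2/L$.\qed

\subsubsection{Proof of Lemma~\ref{lem:damp} (strong damping)}

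In this proof, $\|\cdot\|$ and $\ip\cdot\cdot$ denote the $\mathbb L_2$-norm and
inner product given $(U_i)$, and $\E$ averages over $(U_i)$. Note that
$\gamma^{-2}=\tau/\eta\leqslant C\tau$. We use the variables $Q=V/\gamma$ and
$Z=X+Q$. Along a free flight,
\[
\rmd Z=\sqrt{2/\gamma}\,\rmd B,\qquad \rmd Q=-\gamma Q\,\rmd t+\sqrt{2/\gamma}\,\rmd B,
\]
and the kick of step $k$ subtracts $\tau\hat X_k$ from both. Let $Z(t),Q(t)$ be the
free flight started at $(Z_k,Q_k)$. Then
\begin{equation}\label{eq:Z}
\hat X_k=Z(u)-Q(u)-\varphi(u)X_k,\qquad
\|Z_{k+1}\|^2=\|Z_k\|^2+2\tau-2\tau\ip{Z(u)}{\hat X_k}+\tau^2\|\hat X_k\|^2 .
\end{equation}

We first show by induction that $\|Z_k\|\leqslant2$ and $\|\hat X_j\|\leqslant3$
for $j<k$. The variable $Q(t)$ is a stationary Ornstein--Uhlenbeck process of norm
$1/\gamma$, minus the exponentially discounted earlier kicks. Hence
\begin{equation}\label{eq:Q}
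\|Q(t)\|\leqslant\gamma^{-1}+3\tau(1+1/\eta)\leqslant C\sqrt\tau .
\end{equation}
As $\varphi(u)\leqslant\tau$, we get $\|\hat X_k-Z_k\|\leqslant C\sqrt\tau$, so
$\|\hat X_k\|\leqslant3$. Then \eqref{eq:Z} gives
$\|Z_{k+1}\|^2\leqslant(1-2\tau)\|Z_k\|^2+2\tau+C\tau^{3/2}\leqslant4$, which
closes the induction.

\emph{The case $h\leqslant1$.} In the last step,
$X_n=Y_h-\tau(1-e^{-\gamma(h-u)})\hat X_{n-1}$ and
$\|\hat X_{n-1}-Y_h\|\leqslant C\sqrt\tau$. With $U=U_{n-1}$, this gives
\[
\sigma_n=\|Y_h\|\big(1-\tau+\tau e^{-\eta(1-U)}\big)+O(\tau^{3/2}).
\]
Fix $U_0,\dots,U_{n-2}$, which determine $\|Y_h\|$. If $\|Y_h\|\leqslant1/2$, then
$|\sigma_n-1|\geqslant1/4$. Otherwise, consider the sets $\{U\leqslant1/2\}$ and
$\{1-U\leqslant1/(4\max(1,\eta))\}$. For small $\tau_0$, every value of $\sigma_n$
on the second set exceeds every value on the first by at least $c\tau$. So
$|\sigma_n-1|\geqslant c\tau/2$ throughout one of them. Each set has probability at
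least $\tau/4$, because $\eta\tau=h^2\leqslant1$. The claim follows.

\emph{The case $h\geqslant1$.} Now $1/\gamma\leqslant\tau$ and
$1/\eta\leqslant\tau$, so \eqref{eq:Q} improves to $\|Q(t)\|\leqslant C\tau$. Put
$a_k=\|Z_k\|^2$ and $b_k=\ip{Z_k}{Q_k}$. A flight of duration $t$ maps $b$ to
$e^{-\gamma t}b+2\gamma^{-2}(1-e^{-\gamma t})$, and a kick changes $b$ by
$O(\tau)$. Thus
\[
|b_{k+1}|\leqslant e^{-\eta}|b_k|+2\tau^2+C\tau e^{-\eta(1-U_k)} .
\]
Since $b_0\leqslant\tau^2$ and $\E e^{-\eta(1-U_k)}\leqslant1/\eta\leqslant\tau$,
we get $\E|b_k|\leqslant C\tau^2$ for all $k$. Next,
$\varphi(u)=\tau U_k+O(\tau^2)$, and therefore
\[
\ip{Z(u)}{\hat X_k}=a_k+\tau U_k(2-a_k)+O(|b_k|+\tau^2),\qquad
\|\hat X_k\|^2=a_k+O(\tau).
\]
With $\varsigma=1-2\tau+2\tau^2$, identity \eqref{eq:Z} becomes
\[
a_{k+1}-1=\varsigma(a_k-1)+\tau^2(1-2U_k)(2-a_k)+r_k,\qquad\E|r_k|\leqslant C\tau^3 .
\]
Let $\bar a_k=1+\varsigma^k(a_0-1)\in[0,1]$. The recursion gives
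$\E|a_k-\bar a_k|\leqslant C\tau$. We may thus replace $2-a_k$ by $2-\bar a_k$, at
the price of another error $O(\tau^3)$ in $\mathbb L_1$. Since
$\sigma_n^2=a_n-2b_n+\|Q_n\|^2$, we obtain
\[
\sigma_n^2=\bar a_n+\tau^2\sum_{k<n}\varsigma^{n-1-k}(2-\bar a_k)(1-2U_k)+r,
\qquad\E|r|\leqslant C\tau^2 .
\]
By Lemma~\ref{lem:time}, $n\tau\geqslant1$. Khintchine's inequality shows that the
middle term has $\mathbb L_1$-norm at least $c\tau^{3/2}$. This term is symmetric,
so adding a constant to it does not decrease that norm. Hence
$\E|\sigma_n^2-1|\geqslant c\tau^{3/2}$ for small $\tau_0$. As
$\sigma_n\leqslant3$, we conclude that $\E(\sigma_n-1)^2\geqslant c\tau^3$.\qed

\end{document}
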